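# Bent functions into large cyclic groups, and deep bent partitions, come from spreads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Meidl and Pirsic that every bent function $\mathbb F_2^{2m}\to\mathbb Z_{2^m}$ comes from a spread. For every prime $p$, we prove the same for bent functions from $\mathbb F_p^n$ into any abelian group of exponent at least $p^{2n/5+5}$. We also prove that every bent partition of $\mathbb F_p^n$ whose depth $K$ satisfies $K^3>4p^n$ comes from a spread. No regularity, symmetry or dual-bentness is assumed.

## 1. Introduction

Let $V=\mathbb F_p^n$ and $N=p^{n/2}$, and let $H$ be a finite abelian group. A function $F:V\to H$ is *bent* if
$$\Big|\sum_{x\in V}\psi(F(x))\chi(x)\Big|=N$$
for all characters $\chi$ of $V$ and $\psi\ne1$ of $H$. Equivalently, all nontrivial derivatives of $F$ are balanced, that is, the graph of $F$ is a semiregular relative difference set in $V\times H$. In particular, $|H|$ divides $|V|$.

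For even $n$, a *spread* is a family $U_0,\dots,U_N$ of subspaces of order $N$ that pairwise meet trivially. Call $F$ a **spread function** if there are a spread, a point $w$ and a homomorphism $\varphi:V\to H$ such that
$$F(w+x)=c_t+\varphi(x)\qquad(x\in U_t\setminus\{0\}),\tag{1}$$
where the list $c_0,\dots,c_N$ consists of $F(w)$ and $N/|H|$ copies of each element of $H$.

This is the classical construction going back to Dillon [5], up to translation and addition of a homomorphism, both of which preserve bentness. For $w=0$ and $\varphi=0$, the character sum is $N\psi(c_t)$ if $1\ne\chi\in U_t^\perp$, and $N\psi(F(0))$ if $\chi=1$.

A *bent partition* of depth $K$, where $n$ is even and $p\mid K$, is a partition of $V$ into $K$ cells such that every balanced assignment of values in $\mathbb F_p$ to the cells gives a bent function [1]. A **spread partition** is the fibre partition of a spread function with $\varphi=0$.

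### Previous results

The question behind this subject is how far these objects can differ from the spread construction.

* Meidl and Pirsic [9] constructed non-spread bent functions $\mathbb F_2^n\to\mathbb Z_{2^m}$ with $m$ up to $n/6$. They stated the expectation that only spreads occur when $m=n/2$ [9, §3]. I know of no previous proof of this, and of no classification for a range of $m<n/2$.
* Further bent partitions were constructed in [1, 3]. Wang, Fu, Wei and Yang [12] characterized those given by vectorial dual-bent functions with "Condition A" in terms of association schemes, codes and Hadamard matrices.
* The depth of a bent partition divides $p^{n/2}$. Wang, Wei and Fu [13] proved prime-power depth in the weakly regular case, and Wu [16] settled the general case.
* The survey [2] asks whether the maximal depth $p^{n/2}$ forces a spread. Wang, Wei, Fu, Li and Li proved this, with small exceptions, for symmetric cells [14] and for weakly regular partitions [15], which include all binary ones. These classifications concern only the depth $p^{n/2}$.

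### New results

**Theorem 1.** For every $m\ge1$, every bent function $\mathbb F_2^{2m}\to\mathbb Z_{2^m}$ is a spread function.

**Theorem 2.** Let $F:\mathbb F_p^n\to H$ be bent, where $H$ has exponent $p^m$ and
$$p^{5m-2n-5}\ge2^{20}.$$
(This holds whenever $m\ge 2n/5+5$.) Then $n$ is even and $F$ is a spread function.

**Theorem 3.** Every bent partition of $\mathbb F_p^n$ of depth $K$ with $K^3>4p^n$ is a spread partition.

Theorems 1 and 2 do not assume that the fibres of $F$ form a bent partition. For odd $n$ and $p$, Theorem 2 gives the bound $m<2n/5+5$, whereas the general exponent bound for relative difference sets [8] gives $m\le(n+1)/2$.

Theorem 3 classifies the Condition A functions $\mathbb F_p^n\to\mathbb F_p^m$ of [12] whenever $p^{3m-n}>4$, since their fibres form bent partitions. It also answers the maximal-depth question unconditionally, because it applies to $K=N$ for all $N>4$. For $N=3,4$, the fibres of the norm $\mathbb F_{N^2}\to\mathbb F_N$ are counterexamples (compare [15]).

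Section 7 shows that neither $2/5$ nor the exponent $1/3$ in Theorem 3 can be lowered below $1/4$. I do not determine the optimal exponents.

**Notation.** Write $\hat f(\chi)=\sum_xf(x)\chi(x)$. The bracket $[E]$ is $1$ if $E$ holds and $0$ otherwise. A *flat* is a coset of a subspace of order $N$.

## 2. Three lemmas

The first lemma is the known partition property of generalized bent functions; see [10].

**Lemma 4.** Let $F:V\to H$ be bent, let $\psi\ne1$ have order $p^r$, and let $\chi\in\hat V$. Split $\sum_x\psi(F(x))\chi(x)$ into $p^{r-1}$ parts according to the value of $\psi(F(x))^p$. Exactly one part is nonzero. If $n$ is even, that part is $N$ times a root of unity.

*Proof.* Let $W$ be the sum and $\theta$ a primitive $p^r$-th root of unity. Choose $\gamma\in\mathbb Z[\zeta_p]$ with $\gamma\bar\gamma=p^n$. Take $\gamma=N$ for even $n$, and a multiple of a Gauss sum for odd $n$. (For $p=2$, a character of order two shows that $n$ is even.)

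Only one prime of $\mathbb Z[\theta]$ lies over $p$. Hence $W/\gamma$ is an algebraic integer all of whose conjugates have modulus one, and so $W=\pm\gamma\theta^l$ for some $l$. The parts lie in the spaces $\theta^j\mathbb Q(\zeta_p)$, $0\le j<p^{r-1}$, whose sum is direct. ∎

For a bent function $F:V\to\mathbb Z_{p^m}$ with $m\ge2$, put $M=p^{m-1}$ and $\Omega=M\mathbb Z_{p^m}$. For $0\le j<M$, define
$$Q_j=F^{-1}(j+\Omega),\qquad h_j=e^{2\pi i(F-j)/p^m}1_{Q_j},\qquad z_j=\hat1_{Q_j}.$$
By Lemma 4,
$$|\hat h_j|=N1_{Q_j^*},\quad\text{where the sets }Q_j^*\text{ partition }\hat V.\tag{2}$$
Parseval's identity on $\mathbb Z_{p^m}/\Omega$ gives, for every $\chi$,
$$\sum_j\big|z_j(\chi)-[\chi=1]N^2/M\big|^2=N^2(1-1/M).\tag{3}$$

**Lemma 5.** If $N+1$ flats, one parallel to each member of a spread, cover $V$, then they have a common point.

*Proof.* Let $\mu(x)\ge1$ count the flats through $x$. Any two flats meet once, so $\sum\mu(\mu-1)=N(N+1)$. Also $\sum(\mu-1)=N$. Thus $\sum(\mu-1)^2=N^2$, which forces $\mu-1$ to be supported at one point. ∎

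The next proof uses the claw-and-clique method of Bruck [4] and Metsch [11].

**Lemma 6.** Let $n$ be even, $r\ge1$ an integer, $D\subseteq V\setminus\{0\}$, and $c=1_D+r1_{\{0\}}$. Suppose that $\hat c(1)=rN$, that $\hat c(\chi)\in\{0,N\}$ for $\chi\ne1$, and that $N\ge5(r-1)^3$. Then $D\cup\{0\}$ is a union of $r$ subspaces of order $N$ that pairwise meet trivially.

*Proof.* We have $D=-D$, $|D|=r(N-1)$ and $c*c=Nc+r(r-1)$. If $r=1$, the support of $c$ is closed under addition and we are done.

Let $a=r-1\ge1$. In the Cayley graph of $D$, adjacent vertices have $\lambda=N+a(a-1)-2$ common neighbours. Distinct nonadjacent vertices have $\mu=a(a+1)$.

An independent subset of $D$ has at most $2a$ elements. Otherwise, counting the closed neighbourhoods in $D$ of $2a+1$ independent vertices gives
$$(a+1)(N-1)\ge(2a+1)(N-1)-a(2a+1)(\mu-1).$$
This says $N\le2a^3+3a^2-a<5a^3$, a contradiction.

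Put $L=\lambda+2-(2a-1)(\mu-1)$. Call a maximal clique with at least $L$ vertices a *line*.

*Every edge $\{0,x\}$ lies in a line.* Choose a maximum independent set $I\subseteq D$ with as few vertices equal or adjacent to $x$ as possible. There is at least one such vertex $y\in I$. Let $C$ consist of $0$, $y$, and the neighbours of $y$ in $D$ that have no other neighbour in $I$. Then $|C|\ge L$, and $C$ is a clique because $I$ is maximum. A vertex of $C$ neither equal nor adjacent to $x$ could replace $y$, contradicting the choice of $I$. So $C\cup\{x\}$ is a clique.

*That line is unique.* The inequality $N>4a^3+2a^2-4a+2$ holds, and it says that $2L>\lambda+2+\mu$. But two distinct maximal cliques on an edge have union of size at most $\lambda+2$ and intersection of size at most $\mu$.

Since $2L>N+\mu$ and $N-1>\mu\ge r$,
$$4L(L-1)>(N-1+\mu)^2-1\ge4r(N-1).$$
Hence fewer than $L$ lines pass through $0$. If $C$ is one of them, two of the lines $C-x$, $x\in C$, coincide. So $C+h=C$ for some $h\ne0$. Every $C-x$ with $x\in C$ then contains the edge $\{0,h\}$ and equals $C$. Thus $C$ is a subgroup. Finally, $N/2<L\le|C|\le\lambda+2<2N$ gives $|C|=N$. ∎

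## 3. Proof of Theorem 1

For $m=1$, a bent function is constant except at one point, and any other point serves as $w$. Let $m\ge2$, so that $N=2^m$ and $M=N/2$.

We use the following case of the **Kasami–Tokura theorem** [7]. A Boolean function of degree at most $m$ on $\mathbb F_2^{2m}$, with weight strictly between $0$ and $2N$, is transformed by an affine change of variables into
$$x_1\cdots x_{m-k}(x_{m-k+1}\cdots x_m+x_{m+1}\cdots x_{m+k}),\qquad 3\le k\le m,$$
or
$$x_1\cdots x_{m-2}(x_{m-1}x_m+\dots+x_{m+2k-3}x_{m+2k-2}),\qquad 2\le2k\le m+2.$$
In both cases its weight is $2N-2^{m+1-k}$.

**Step 1: the sets $Q_j$.** Let $n_r$ count the $x$ with $F(x)\equiv j\pmod{2^r}$. Lemma 4 with $\chi=1$ gives $2n_r-n_{r-1}\in\{0,\pm N\}$, and this number is nonzero for $r=1$. Hence $2^rn_r\equiv N\pmod{2N}$ for $r\ge1$. Taking $r=m-1$ gives $|Q_j|\equiv2\pmod4$.

Since $N$ divides $\hat h_j$, the sum of $h_j$ over any affine subspace of dimension $m+1$ is even. So $1_{Q_j}$ has degree at most $m$. If $|Q_j|<2N$, the Kasami–Tokura theorem applies, and the congruence forces $k=m$. Then $|Q_j|=2N-2$, and $Q_j$ is the symmetric difference of two flats meeting in one point.

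The numbers $a_j=|Q_j|-2N+2$ are therefore nonnegative. Their sum is $N$, and by (3) their squares sum to $N^2$. So only one is nonzero. After adding a constant to $F$, we have $|Q_0|=3N-2$ and $Q_j=W_j\triangle W_j'$ for $j\ne0$. Let $U_j,U_j'$ be the directions of these flats.

**Step 2: the flats are concurrent.** If $1\ne\chi\in U_j^\perp\cup U_j'^\perp$, then $|z_j(\chi)|=N-2$. If there are two nonzero indices $j$, then $N\ge8$ and $2(N-2)^2>N(N-2)$. So by (3), all $N-2$ directions are pairwise complementary.

We use the following observation.

(∗) If $W,W',Y,Y'$ have pairwise complementary directions, and $W\triangle W'$ is disjoint from $Y\triangle Y'$, then $W\cap W'=Y\cap Y'$.

Indeed, suppose these intersections are distinct points $w$ and $y$. We may assume $w\notin Y$ and $y\notin W$. Then the point $W\cap Y$ lies in both symmetric differences.

By (∗), after a translation, $Q_j=(U_j\cup U_j')\setminus\{0\}$ for all $j\ne0$.

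**Step 3: the signs.** Fix $j\ne0$. Write $\hat h_j(\chi)=f(\chi|_{U_j})+f'(\chi|_{U_j'})$, where $f,f'$ are the transforms of the two restrictions of $h_j$. The two arguments vary independently. Each of $f,f'$ has sum $0$ and sum of squares $N(N-1)$, so neither is constant.

Since $\hat h_j\in\{0,\pm N\}$, each of $f,f'$ takes exactly two values, differing by $N$. Thus $f=N1_S-|S|$ with $|S|(N-|S|)=N-1$, and so $|S|\in\{1,N-1\}$. Hence $h_j$ is plus or minus a character on each of $U_j\setminus\{0\}$ and $U_j'\setminus\{0\}$. The two signs are opposite because $N$ divides $f+f'$. With suitable naming,
$$h_j=\chi_j1_{U_j}-\chi_j'1_{U_j'},\qquad Q_j^*=\chi_jU_j^\perp\,\triangle\,\chi_j'U_j'^\perp.$$
By (2) and (∗), all these cosets contain a common character $\chi_0$. Adding the corresponding homomorphism $V\to\Omega$ to $F$ multiplies every $h_j$ by $\chi_0$. So we may assume $h_j=1_{U_j}-1_{U_j'}$ for $j\ne0$. Adding $M$ and swapping names if necessary, we may also assume $F(0)=0$.

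**Step 4: the set $Q_0$.** The function $\hat h_0$ vanishes on $U_1^\perp\setminus\{1\}$, so $\hat h_0(1)=N\sum_{x\in U_1}h_0(x)=N$. Hence $X=F^{-1}(M)\cup\{0\}$ has $N$ elements. For $\chi\ne1$,
$$z_0(\chi)=-\sum_{j\ne0}z_j(\chi)=N1_{Q_0^*}(\chi)-2.$$
Therefore $\hat1_X=(z_0-\hat h_0)/2+1$ takes only the values $0$ and $N$. So $1_X*1_X=N1_X$, and $X$ is a subspace.

The $N-1$ fibres of $F$ over nonzero values are now punctured subspaces of order $N$. For $N\ge8$, Lemma 6 with $r=2$ applies to $F^{-1}(0)\setminus\{0\}$ and completes the spread. For $N=4$, the three subspaces can be written as $x=0$, $y=0$ and $y=x$ in $\mathbb F_4^2$, and the other two $\mathbb F_4$-lines complete it. ∎

## 4. An inverse theorem

For Theorem 2, the sets $Q_j$ are too large for the classification of low-weight Reed–Muller words. The following result replaces it.

A *parallelogram of $P$ at $w$* is a triple $(w,x,y)$ with $w,\ w+x,\ w+y,\ w+x+y\in P$.

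**Proposition 7.** Let $G$ be a finite abelian $p$-group, $N^2$ a power of $p$, and $\sigma\ge2$. Put $\beta=\sigma^4N^2/|G|$ and assume $\sigma\beta\le2^{-13}N$. Let $P\subseteq G$ satisfy $0<|P|\le\sigma N$ and the following conditions:

(a) $|\hat1_P(\chi)|\le N$ for all $\chi\ne1$;

(b) $P$ has at least $N^2$ parallelograms at each of its points.

Then there are cosets $C_t$ of subgroups of order $N$ such that $\|1_P-\sum_t1_{C_t}\|_1\le2^{15}\beta$.

*Proof.* By (b), $|P|\ge N$. Define
$$X_x=P\cap(P-x),\qquad d(x)=|X_x|,\qquad e(A,B)=N^{-2}\sum_{a\in A,\,b\in B}d(a-b).$$
For $A\subseteq P$, put $\partial A=e(A,P\setminus A)$. For $w\in G$, put $r(w)=e(\{w\},P)$. Then $N^2r(w)$ counts the pairs $(x,y)$ with $w+x,\ w+y,\ w+x+y\in P$. Thus $r\ge1$ on $P$.

**Step 1: consequences of (a).** Fourier inversion and Parseval's identity give
$$|P\cap C|\le N+|P||C|/|G|\quad\text{for every coset }C,\tag{4}$$
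$$e(A,A)\le|A|+\sigma^2|A|^2/|G|\le|A|+4\beta\quad\text{if }|A|\le2\sigma N.\tag{5}$$
For any set $Y$,
$$e(P\cup Y,P\cup Y)\ge e(Y,Y)+e(P\setminus Y,P)+\partial(P\cap Y).$$
The middle term is at least $|P\setminus Y|$. So if $|P\cup Y|\le2\sigma N$, then
$$\partial(P\cap Y)\le|Y|-e(Y,Y)+4\beta.\tag{6}$$
For $Y=P-x$ we have $e(Y,Y)=e(P,P)\ge|Y|$. Hence
$$\partial X_x\le4\beta\quad\text{for every }x.\tag{7}$$

Let $Z=\{w\notin P:r(w)\ge3/4\}$. If $Z'\subseteq Z$ and $|Z'|\le|P|$, then (5) applied to $P\cup Z'$ gives $|P|+\frac32|Z'|\le|P|+|Z'|+4\beta$. Since $8\beta<|P|$, it follows that $|Z|\le8\beta$.

**Step 2: rich cosets.** Call a coset $C$ of a subgroup $\Gamma$ *rich* if $|C|=N$ and $|C\setminus P|\le N/12$. Counting pairs $(x,y)\in\Gamma^2$ shows that $r\ge3/4$ on a rich coset. Thus $C\setminus P\subseteq Z$.

Suppose two distinct rich cosets $C,C'$ meet. Their union contains at least $4N/3$ points of $P$ and lies in a coset of size $N^2/|C\cap C'|$. By (4), $|C\cap C'|\le3\beta/\sigma^3$.

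There are at most $2\sigma$ rich cosets. Otherwise, $\lfloor2\sigma\rfloor$ of them would cover at least $(\sigma+1)N-3\beta>|P\cup Z|$ points.

Let $C_t$ be all the rich cosets, and let $Y$ be their union, which may so far be empty. The preceding bounds give
$$\Big\|\sum_t1_{C_t}-1_Y\Big\|_1\le3\beta,\qquad|Y\setminus P|\le8\beta,\qquad\sum_t|C_t\setminus P|\le11\beta.\tag{8}$$
For $w\in C_t$,
$$e(\{w\},Y)\ge N^{-2}|P\cap C_t|^2\ge1-2|C_t\setminus P|/N.$$
Hence $e(Y,Y)\ge|Y|-22\beta$. Put $A=P\setminus Y$. By (6),
$$\partial A\le26\beta.\tag{9}$$
It remains to bound $|A|$.

**Step 3: almost invariant measures.** Let $\Delta$ denote total variation distance, $\tau_x$ translation by $x$, and $u_x$ the uniform measure on $X_x$. For $w\in P$, let $\mathbb E_w$ be the average over the parallelograms $(w,x,y)$ at $w$.

Let $\nu_w$ be the distribution of $w+x$, which is also that of $w+y$. Given $x$, the point $w+y$ is uniform on $X_x$. Hence
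$$\nu_w=\mathbb E_wu_x,\qquad\nu_w(w')=\frac{d(w'-w)}{N^2r(w)}\quad(w'\in P).$$
Define
$$b(w)=\mathbb E_w\nu_w(P\setminus X_x),\qquad\xi(w)=\mathbb E_w\Delta(u_x,\nu_w),\qquad\eta(w)=\mathbb E_w\Delta(\nu_w,\tau_x\nu_w).$$
For uniform measures, $\Delta(u_x,u_{x'})\le u_x(P\setminus X_{x'})+u_{x'}(P\setminus X_x)$. Averaging over independent $x,x'$ and using convexity gives $\xi\le2b$.

By (7), $\sum_{w\in A\cap X_x}\nu_w(P\setminus X_x)\le\min(4\beta,|A\cap X_x|)$. Writing $d(x)=|A\cap X_x|+|X_x\setminus A|$, we obtain
$$\begin{aligned}\sum_{w\in A}r(w)b(w)&=N^{-2}\sum_xd(x)\sum_{w\in A\cap X_x}\nu_w(P\setminus X_x)\\&\le N^{-2}\sum_x\big(4\beta|A\cap X_x|+|X_x\setminus A|\,|A\cap X_x|\big)\\&=4\beta|A||P|/N^2+\partial A\ \le\ 2^{-11}|A|+\partial A.\end{aligned}$$

Since $u_{-x}=\tau_xu_x$, every parallelogram satisfies
$$\Delta(\nu_w,\tau_x\nu_w)\le\Delta(\nu_w,u_y)+\Delta(u_y,\nu_{w+x})+\Delta(\nu_{w+x},u_{-x})+\Delta(u_x,\nu_w).$$
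Sum this over the parallelograms with $w,\,w+x\in A$. By the symmetries $(w,x,y)\mapsto(w,y,x)$ and $(w,x,y)\mapsto(w+x,-x,y)$, each term on the right contributes at most $N^2\sum_Ar\xi$. There are $N^2\partial A$ other parallelograms at points of $A$. So $\sum_Ar\eta\le4\sum_Ar\xi+\partial A$, and therefore
$$\sum_{w\in A}(\xi(w)+\eta(w))\le10\cdot2^{-11}|A|+11\,\partial A.\tag{10}$$

**Step 4: if $\xi(w)+\eta(w)\le1/54$, then $w$ lies in a rich coset.** The subgroup is obtained by a standard stability argument, in the spirit of Fournier [6].

Write $\nu=\tau_{-w}\nu_w$, $\xi=\xi(w)$, $\eta=\eta(w)$ and $\ell(x)=\Delta(\nu,\tau_x\nu)$. The function $\ell$ is even and subadditive, and $\sum_x\nu(x)\ell(x)=\eta$. For every $x$,
$$(1-\ell(x))\ell(x)\le\sum_y\min(\nu(y),\nu(y-x))\big(\ell(y)+\ell(y-x)\big)\le2\eta.$$
So $\ell$ takes no value in $[1/3,2/3]$, and $\Gamma=\{x:\ell(x)<1/3\}$ is a subgroup. Moreover, $\ell\le3\eta$ on $\Gamma$, and $\nu(G\setminus\Gamma)\le3\eta/2$.

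Let $u$ be the uniform measure on $C=w+\Gamma$. Comparing $\nu_w$ with the average of its $\Gamma$-translates gives $\Delta(\nu_w,u)\le9\eta/2\le1/12$. Thus $|C\setminus P|\le|C|/12$. Since $|P|/|G|\le\beta/(\sigma^3N)\le2^{-17}$, inequality (4) gives $|C|^2<2N^2$.

For $x$ in the support of $\nu$,
$$\Delta(u_x,u)\ge1-\frac{|C|}{d(x)}\ge1-\frac{|C|}{N^2\nu(x)}.$$
Multiply by $\nu(x)$ and sum over such $x\in\Gamma$. This gives
$$\xi+\tfrac92\eta\ge1-\tfrac32\eta-|C|^2/N^2,$$
so $|C|^2>N^2/2$. Both $|C|^2$ and $N^2$ are powers of $p$. Hence $|C|=N$ and $C$ is rich.

**Conclusion.** By Step 4, $\xi+\eta>1/54$ on $A$. Now (9) and (10) give $(1/54-10/2048)|A|\le286\beta$, so $|A|\le21000\beta$. Together with (8), this proves the proposition. ∎

## 5. Proof of Theorem 2

The hypothesis gives $m\ge2$. Since $m\le n$, it also gives $N>4$. In Steps 1–5 we assume $H=\mathbb Z_{p^m}$.

**Step 1: approximating the graph.** Let $R\subseteq V\times H$ be the graph of $F$. Call $V\times(j+\Omega)$ the $j$-th *slab*. In $G=V\times\Omega$, consider
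$$P_j=\{(x,F(x)-j):x\in Q_j\}.$$
Condition (a) of Proposition 7 follows from (3) for characters trivial on $\Omega$, and from Lemma 4 for the others.

By (2), $\hat h_j|\hat h_j|^2=N^2\hat h_j$. Hence, for $w\in Q_j$,
$$\sum_{x,y}\overline{h_j(w)}\,h_j(w+x)\,h_j(w+y)\,\overline{h_j(w+x+y)}=N^2.$$
The nonzero terms are $p$-th roots of unity. By the minimal polynomial of $\zeta_p$, the value $1$ occurs exactly $N^2$ more times than each other root. The terms equal to $1$ correspond to the parallelograms of $P_j$ at the point over $w$. This proves (b).

In particular, every nonempty $P_j$ has at least $N$ points. By (3), $N^3\le\sum_j|P_j|^2<N^4/M+N^2$, so $N/M>3/4$. Since $N/M$ is an integer power of $\sqrt p$, we get $N\ge M$.

Put $\sigma=2N/M\ge2$. Then (3) gives $0<|P_j|\le\sigma N$. The hypothesis of the theorem says $N\ge2^{15}\sigma^5$, and here $\beta=\sigma^4/p$. So Proposition 7 applies, with error at most $N/(2p)$.

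We obtain cosets $C_1,\dots,C_T\subseteq V\times H$ of subgroups of $G$ of order $N$ such that
$$\rho=\sum_t1_{C_t}-1_R\quad\text{has }\ell^1\text{-norm at most }\frac N{2p}\le\frac N4\text{ on each slab.}\tag{11}$$
At least one coset occurs, so $n$ is even.

More than half of $C_t$ lies in $R$, so $C_t$ projects injectively to $V$. Thus $C_t$ is the graph of an affine map $\alpha_t$ on a flat $W_t$. Let $U_t$ be the direction of $W_t$, and let $\varphi_t:U_t\to\Omega$ be the linear part of $\alpha_t$.

**Step 2: $T\le N+1$.** Let $T_j$ count the cosets in slab $j$. Then $\big|T_jN-|Q_j|\big|\le N/4$. If $T_j\ne N/M$, then $\big||Q_j|-N^2/M\big|\ge3N/4$. By (3), this happens for at most one $j$, and then $|T_j-N/M|=1$.

**Step 3: the $U_t$ form a spread.** Let $\chi\in\hat V$, and let $\psi$ have order $p^{m-1}$. By Lemma 4, there is a union of $p$ slabs on which the sum of $\chi\psi1_R$ has modulus $N$. By (11), $\chi\psi$ has nonzero sum on some $C_t$. Since $\psi$ is trivial on $\Omega$, this means $\chi\in U_t^\perp$.

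So at most $N+1$ subgroups $U_t^\perp$ of order $N$ cover $\hat V$. They must form a spread. Hence the $U_t$ form a spread too.

**Step 4: concurrency.** Now let $\psi$ be faithful. The same argument shows that every $\chi$ satisfies $\chi|_{U_t}=\overline{\psi\circ\varphi_t}$ for some $t$. For each $t$, this condition defines a coset of $U_t^\perp$. By Lemma 5, these cosets share a character. So all the $\varphi_t$ are restrictions of one homomorphism $\varphi:V\to\Omega$.

By Lemma 4, the sum of $\chi\psi\rho$ over a slab is $N$ times an algebraic integer. By (11), all conjugates of that integer have modulus at most $1/4$, so it is zero. Summing over the slabs and inverting in $\chi$ gives
$$\sum_{t:\,x\in W_t}\psi(\alpha_t(x))=\psi(F(x))\qquad(x\in V).$$
In particular, the $W_t$ cover $V$. By Lemma 5 they share a point $w$. Every other point lies in just one $W_t$, so $F=\alpha_t$ on $W_t\setminus\{w\}$. This proves (1).

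**Step 5: the multiplicities of the $c_t$.** Normalize $w=0$ and $\varphi=0$. For $\psi\ne1$, put $E=\sum_t\psi(c_t)-\psi(F(0))$. Then
$$\sum_x\psi(F(x))=N\psi(F(0))+(N-1)E.$$
The left side is $N$ times a root of unity. So $E/N$ is an algebraic integer whose conjugates have modulus at most $2/(N-1)<1$. Hence $E=0$ for every $\psi\ne1$, which is the required condition on the $c_t$. This step works for any $H$.

**Step 6: general $H$.** Write $H=\mathbb Z_{p^m}\times H'$ and $F=(F_0,F')$. For each homomorphism $\iota:H'\to\mathbb Z_{p^m}$, the function $F_\iota=F_0+\iota F'$ is bent, and so is a spread function. Let $\mathcal W_\iota$ be its family of $N+1$ concurrent flats.

We show that $\mathcal W_\iota=\mathcal W_0$, by induction on the order of $\iota$. Let $W\in\mathcal W_0$. By the induction hypothesis,
$$p^2F_\iota=pF_{p\iota}+(p^2-p)F_0$$
is constant on $N-1$ points of $W$. These points are covered by at most $p^2s+1$ flats of $\mathcal W_\iota$, where $s=N/p^m\ge1$. Note that $p^2s\le\sigma^2/4\le\sqrt N/4$.

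Suppose $W\notin\mathcal W_\iota$. Each covering flat meets $W$ in at most $N/2$ points. Their directions pairwise meet trivially, so at most one meets $W$ in more than $\sqrt N$ points. Hence $N-1\le N/2+N/4$, a contradiction.

It follows that $\iota F'=F_\iota-F_0$ has the form (1) for the family $\mathcal W_0$, with a homomorphism into $\Omega$. Apply this to embeddings of the cyclic factors of $H'$, whose images all contain $\Omega$. This gives (1) for $F$, and Step 5 finishes the proof. ∎

## 6. Proof of Theorem 3

Let $A_0,\dots,A_{K-1}$ be the cells, and now write $z_i=\hat1_{A_i}$. The hypothesis implies $K\ge4$.

**Step 1: the spectrum.** For weakly regular partitions, formula (12) below is in [12, 15]. We prove it without that assumption.

Fix $\chi$. For every balanced assignment $\theta$ of $p$-th roots of unity to the cells, $|\sum_i\theta_iz_i|=N$. Take distinct $i,j,k,l$ and a primitive $p$-th root $\zeta$. Choose a balanced $\theta$ with $(\theta_i,\theta_j,\theta_k,\theta_l)=(\zeta^2,\zeta^3,1,\zeta)$.

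Swap $\theta_i$ with $\theta_j$, or $\theta_k$ with $\theta_l$, or both. The alternating sum of the four squared moduli gives
$$\operatorname{Re}\big(\zeta^2(z_i-z_j)\overline{(z_k-z_l)}\big)=0.$$
For odd $p$, use $\zeta^{-1}$ as well. For $p=2$, all the numbers are real. In both cases $(z_i-z_j)(z_k-z_l)=0$.

Hence all but one of the $z_i(\chi)$ are equal. The exceptional one differs from the rest by $N\omega(\chi)$, where $|\omega(\chi)|=1$. Let $B_i$ be the set of $\chi$ whose exceptional index is $i$, and put $s=N/K$. Since $\sum_iz_i(\chi)=N^2[\chi=1]$,
$$z_i(\chi)=sN[\chi=1]+\omega(\chi)\big(N1_{B_i}(\chi)-s\big).\tag{12}$$
For $1\ne\chi\notin B_i$, the number $s^2=|z_i(\chi)|^2$ is an algebraic integer. So $s$ is an integer, and $K$ and $s$ are powers of $p$. The hypothesis says $K>4s^2$. Therefore $K\ge5s^2$ and $N\ge5s^3$.

Number the cells so that $1\in B_0$. Put $\delta_i=[i=0]$ and $\varepsilon=\omega(1)\in\{\pm1\}$.

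**Step 2: integrality and positivity.** The sets $B_i$ are closed under inversion, so the functions
$$c_i(x)=N^{-1}\sum_{\chi\in B_i}\overline{\chi(x)}+\varepsilon/K$$
are real. Let $d_{ij}(x)$ count the pairs in $A_i\times A_j$ with difference $x$. Fourier inversion of $z_i\bar z_j$ gives
$$d_{ij}(x)=[i=j](Nc_i(x)-\varepsilon s)-s(c_i(x)+c_j(x))+s^2(1+[x=0])+\varepsilon s(\delta_i+\delta_j).\tag{13}$$

Fix $x\ne0$ and put $y_i=sc_i(x)$. For $i\ne j$, (13) gives $y_i+y_j\in\mathbb Z$, and hence $2y_i\in\mathbb Z$. For $i=j$ it gives
$$d_{ii}(x)=(K-2)y_i+s^2\pm s.$$
If $p$ is odd, then $K-2$ is odd, so $y_i\in\mathbb Z$. If $p=2$, then $d_{ii}(x)$ and $s^2\pm s$ are even and $K/2-1$ is odd, so again $y_i\in\mathbb Z$.

Since $d_{ii}(x)\ge0$ and $K-2>s^2+s$, we get $y_i\ge0$. As $\sum_ic_i(x)=\varepsilon$, this forces $\varepsilon=1$.

**Step 3: a spread.** At $x=0$, equations (12) and (13), with $d_{ii}(0)=|A_i|$, give $c_i(0)=s+\delta_i$. Also $\hat c_i=N(1_{B_i}+s1_{\{1\}})$. For $i\ne j$, Parseval's identity now gives
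$$\sum_xc_i(x)c_j(x)=c_i(0)c_j(0).$$
So away from $0$, the nonnegative functions $c_i$ have disjoint supports and sum to $1$. They are the indicator functions of a partition of $V\setminus\{0\}$.

Lemma 6 applies to each $c_i$ with $r=s+\delta_i$. We obtain a spread with $s+\delta_i$ members of *class* $i$. A member $U$ of class $i$ satisfies $U^\perp\setminus\{1\}\subseteq B_i$.

**Step 4: recovering the cells.** Fix $U$ of class $i$. For a coset $C$ of $U$, put
$$a(C)=N^{-1}\sum_{\chi\in U^\perp}\omega(\chi)\overline{\chi(C)},$$
where $\chi(C)$ is the common value of $\chi$ on $C$. By (12),
$$|A_j\cap C|=(N[j=i]-s)\,a(C)+s+\delta_j-[j=i].$$
Taking $j\ne i$ shows that $sa(C)\in\mathbb Z$. Taking $j=i$ shows that $sa(C)\ge-s/(K-1)>-1$. Thus $a\ge0$.

Also $\sum_Ca(C)=\sum_Ca(C)^2=1$. So $a$ equals $1$ on one coset $W_U$ and $0$ on the others. Consequently $|A_j\cap W_U|=\delta_j$ for all $j\ne i$.

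Thus a flat $W_U$ of class $0$ lies in $A_0$. A flat of class $i\ne0$ has one point in $A_0$ and all its other points in $A_i$. Two flats of different classes meet, and they can meet only in $A_0$.

Fix a flat of class $1$, and let $w$ be its point in $A_0$. Every flat of another class contains $w$. Repeating the argument with a flat of class $2$ shows that all flats contain $w$. So the partition is a spread partition. ∎

## 7. Examples at depth $p^{n/4}$

**Proposition 8.** For every power $q\ge3$ of $p$, the space $\mathbb F_q^4$ has a bent partition of depth $q$ that is not a spread partition. For odd $p$, none of the bent functions it generates is weakly regular.

The last assertion may be of separate interest, since [15] reports that the known bent partitions are weakly regular.

*Proof.* Let $g:\mathbb F_{q^2}\to\mathbb F_q$ be a spread function with $w=0$ and $\varphi=0$. Write $\bar z=z^q$. On $\mathbb F_q\times\mathbb F_q\times\mathbb F_{q^2}$, define
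$$F(x,y,z)=\begin{cases}x/y+z\bar z/y^2,&y\ne0,\\ g(z),&y=0.\end{cases}$$
Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Let $c\ne0$ and $\chi=\psi(ux+vy+\bar bz+b\bar z)$. Sum first over $x$, and use $\sum_z\psi(az\bar z)=-q$ for $a\in\mathbb F_q^*$. This gives
$$\sum\psi(cF)\chi=\begin{cases}-q^2\,\psi\big(-c(v/u+b\bar b/u^2)\big),&u\ne0,\\ q^2\,\psi(cg^*(b)),&u=0,\end{cases}$$
where $g^*$ does not depend on $c$.

By linearity, there is a function $F^*$ such that every $\theta:\mathbb F_q\to\mathbb C$ with sum zero satisfies
$$\sum\theta(F)\chi=q^2\,\omega(\chi)\,\theta(F^*(\chi)).$$
Here $\omega=1$ for $u=0$ and $\omega=-1$ otherwise. So the fibres of $F$ form a bent partition. For odd $p$, the change of sign rules out weak regularity.

A partition of depth at least $3$ satisfying (12) determines $\omega$. For a spread partition, $\omega(\chi)=\chi(w)$ is a character of $\hat V$. Our $\omega$ is not a character, because it takes only the values $\pm1$ and equals $1$ exactly on a subgroup of index $q\ge3$. ∎

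Labelling these cells by $\mathbb Z_q$ gives a bent function into $\mathbb Z_q$. For $q\ge3p$ it is not a spread function, since otherwise its reduction modulo $q/p$ would give a spread partition with the same $\omega$.

The optimal exponent therefore lies in $[1/4,\,2/5]$ for Theorem 2, and in $[1/4,\,1/3]$ for Theorem 3.
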